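# Distributed filtered hyperinterpolation without oversampling, and the exact rate of one-shot averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wang and Zhou proved that distributed filtered hyperinterpolation of $N$ noisy random samples on $\mathbb S^d$ attains the minimax rate $N^{-2r/(2r+d)}$ if each machine holds $N^{(d+\nu)/(2r+d)}$ samples, for some $\nu>0$. We prove that suitable signed weights give the same rate with $\nu=0$ and no logarithmic factor. When the design distribution is unknown, this condition is necessary for every average of local estimators, even if the design is nearly uniform. We also determine the minimax risk of such averages, up to constants, for every number of machines and every local sample size.

## 1. Setting and results

Fix $d\ge1$, $r>d/2$ and $0<\kappa<1$, and put $\beta=2r/d$. Let $\omega$ be the uniform probability measure on $\mathbb S^d$ and $\|\cdot\|$ the $L_2(\omega)$ norm. Write $\|f\|_{H^r}=\|(1-\Delta)^{r/2}f\|$. Let $\Pi_n$ be the spherical polynomials of degree at most $n$, and $B(x,\rho)$ the cap with centre $x$ and radius $\rho$. Unless stated otherwise, constants depend only on $d,r,\kappa$.

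We observe $N$ i.i.d. pairs with
$$Y_i=f(X_i)+\varepsilon_i,\qquad X_i\sim\mu\ge\kappa\omega,\qquad \mathbb E[\varepsilon_i\mid X_i]=0,\qquad \mathbb E[\varepsilon_i^2\mid X_i]\le\sigma^2. \tag{1}$$
Both $f\in H^r$ and $\mu$ are unknown. The condition on $\mu$ is equivalent to the one in [1], where the noise is also assumed bounded. The data are stored on $m$ machines, in disjoint sets $D_1,\dots,D_m$ of fixed sizes.

Let $\eta:[0,\infty)\to[-1,1]$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $V_n$ be the operator that multiplies harmonics of degree $l$ by $\eta(l/n)$, and let $K_n$ be its kernel. *Distributed filtered hyperinterpolation* is the estimator
$$\bar f_{D,n}=\sum_{j=1}^m\frac{|D_j|}{N}\sum_{i\in D_j}w_iY_iK_n(X_i,\cdot), \tag{2}$$
where each machine computes its weights $w_i$ from its own sampling points.

### 1.1 Previous results

The random-sampling theorem of Lin, Wang and Zhou [1] gives $\mathbb E\|\bar f_{D,n}-f\|^2=O(N^{-2r/(2r+d)})$ under the condition
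$$\min_j|D_j|\ge N^{(d+\nu)/(2r+d)},\qquad \nu>0.$$
They allow $\nu=0$ only for deterministic quasi-uniform points. Montúfar and Wang [2] extended these results to manifolds, again with polynomial oversampling for random points.

Positive quadrature rules, which [1] uses, cannot reach $\nu=0$. Order $n^d\log n$ uniform random points suffice for a stable exact rule of degree $n$ [3]. For a positive rule that many are also needed: its nodes must have covering radius $O(1/n)$ [4], whereas $k$ random points have covering radius of order $(\log k/k)^{1/d}$ [5].

For other averaged estimators, the closest results I know are these.

- For smoothing splines with $d=1$, Shang and Cheng [6] found the critical order $m\asymp N^{2r/(2r+1)}$ for equispaced points. For random points, Liu, Shang and Cheng [7] reached $m=o(N^{2r/(2r+1)}/\log N)$. Their sharpness statements concern that particular estimator.
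- For Hölder smoothness at most one, averages of nearest-neighbour rules on subsamples of the critical size are optimal or nearly optimal [8, 9].

I know of no earlier result that reaches the endpoint for general smoothness and unknown random design, or that bounds the number of machines for arbitrary local estimators.

### 1.2 New results

**Theorem 1 (no oversampling).** There is an integer $C_0=C_0(d,\kappa)$ with the following property. If $n\ge1$ and $\min_j|D_j|\ge C_0n^d$, then each machine can choose real weights from its own sampling points, without knowing $\mu$, so that
$$\mathbb E\|\bar f_{D,n}-f\|^2\le C\Big(n^{-2r}\|f\|_{H^r}^2+\frac{\sigma^2n^d}{N}\Big).$$
In particular, $n=\lfloor C_0^{-1/d}N^{1/(2r+d)}\rfloor$ gives the rate $N^{-2r/(2r+d)}$ whenever $\min_j|D_j|\ge N^{d/(2r+d)}$.

Now let each machine hold $k$ samples, so that $N=mk$. Define the minimax risk of one-shot averaging by
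$$\mathcal R(m,k,\sigma)=\inf_{T_1,\dots,T_m}\ \sup\ \mathbb E\Big\|\frac1m\sum_{j=1}^mT_j(D_j)-f\Big\|^2 .$$
The infimum is over all measurable $L_2$-valued local rules, linear or not. The supremum is over all models (1) with $\|f\|_{H^r}\le1$. Put
$$m_*=\frac{m}{1+\sigma^2k^{\beta}},\qquad L=\min\{k,\ \log(e+m_*)\}.$$

**Theorem 2 (exact rate of averaging).** For all $m,k\ge1$ and $0\le\sigma^2\le N$,
$$\mathcal R(m,k,\sigma)\asymp\Big(\frac{\sigma^2}{N}\Big)^{2r/(2r+d)}+(kL)^{-2r/d}.$$
The lower bound holds already for bounded noise independent of the design.

For $\sigma=1$ there are three regimes:

| Number of machines | Order of $\mathcal R$ |
|---|---|
| $m\le k^\beta$ | $N^{-2r/(2r+d)}$ |
| $k^\beta\le m\le k^\beta e^k$ | $\big(k\log(e+m/k^\beta)\big)^{-2r/d}$ |
| $m\ge k^\beta e^k$ | $k^{-4r/d}$ |

The first threshold persists for nearly uniform designs.

**Theorem 3 (sharpness).** Let $0<\tau\le1/2$. Define $\mathcal R_\tau$ like $\mathcal R$, but with $\mu$ ranging over the designs whose density lies in $[1-\tau,1+\tau]$. With constants depending on $d,r,\tau$,
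$$\mathcal R_\tau(m,k,\sigma)\ge c\,k^{-2r/d}\exp\big(-C\sqrt{\log(e+m_*)}\big).$$
Consequently, for fixed $\sigma>0$ and for either class of designs, averaging can attain the rate $N^{-2r/(2r+d)}$ **if and only if** $k\gtrsim N^{d/(2r+d)}$.

The lower bounds concern averaging with unknown $\mu$. They do not apply to known designs or to nonlinear aggregation. Beyond the first threshold, the optimal rule we construct is linear in the responses but is not of the form (2).

**Borrowed ideas.** Section 2 uses norming-set duality [10] and Peetre's maximal function. It adapts to the holes in the sample, in the spirit of Krieg and Sonnleitner [11]. Section 3 combines generalized jackknifing [12] with Chebyshev extrapolation, which gives a similar logarithmic gain in support-size estimation [13]. Section 4 uses a complex-parameter version of the change-of-measure approach to bias and variance [14].

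## 2. Exact quadrature from $O(n^d)$ random points

For $P\in\Pi_n$ put
$$P^*(x)=\sup_y|P(y)|\,(1+n\operatorname{dist}(x,y))^{-d-1}.$$
There is $C_*=C_*(d)\ge1$ such that
$$\|P^*\|_{L_p}\le C_*\|P\|_{L_p}\quad(p=1,2),\qquad P^*(y)\le2^{d+1}P^*(x)\ \text{ if }\operatorname{dist}(x,y)\le1/n. \tag{3}$$
The second statement follows from the triangle inequality. For the first, reproduce $P$ by a smoothly filtered kernel, which is bounded by $Cn^d(1+n\operatorname{dist})^{-d-1}$ [15]. This gives
$$P^*(x)\le C\int n^d(1+n\operatorname{dist}(x,u))^{-d-1}|P(u)|\,d\omega(u),$$
and Schur's test applies.

Let $\delta=\delta(d)\le1/2$ be the constant chosen in Step 1 below. Take a maximal $\delta/n$-separated set $\{z_a\}$ and a measurable partition of the sphere into cells $E_a\subset B(z_a,\delta/n)$. There are at most $Cn^d$ cells, and
$$\sum_a\sup_{E_a}|P|^2\le Ct^d\|P\|^2\qquad(P\in\Pi_t,\ t\ge n). \tag{4}$$
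Indeed, for any points $y_a\in E_a$ the caps $B(y_a,1/t)$ have bounded overlap. By (3) at degree $t$, we have $|P(y_a)|\le2^{d+1}P^*$ on the $a$-th cap. Square, integrate and sum.

**Proposition 4.** There is $C_1=C_1(d,\kappa)$ with the following property. If $k\ge C_1n^d$ and $X_1,\dots,X_k$ are i.i.d. with law $\mu\ge\kappa\omega$, then there are weights $w_i$ and an event $\Omega$, both determined by the points, such that:

1. $\mathbb P(\Omega^c)\le Ce^{-n^d}$, and $w=0$ off $\Omega$.
2. On $\Omega$, $\sum_iw_iP(X_i)=\int P\,d\omega$ for all $P\in\Pi_n$.
3. For every $a$, the sum $W_a=\sum_{X_i\in E_a}|w_i|$ satisfies $\mathbb EW_a^2\le Cn^{-2d}$.

**Proof.** Put $\Lambda=8d$. For integers $1\le t\le n$, put $B_{a,t}=B(z_a,\delta t/n)$.

*Step 1: Taylor approximation.* Let $P\in\Pi_n$, and let $u$ be a unit tangent vector at $z_a$. Then $g(\theta)=P(z_a\cos\theta+u\sin\theta)$ is a trigonometric polynomial of degree at most $n$. For real $\theta$ it satisfies $|g(\theta)|\le P^*(z_a)(1+n|\theta|)^{d+1}$.

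The function $g(\zeta)e^{in\zeta}(1-in\zeta)^{-d-1}$ is bounded and analytic in the upper half-plane. The maximum principle there, and its analogue in the lower half-plane, give
$$|g(\zeta)|\le C_2P^*(z_a)e^{2n|\zeta|}\qquad(\zeta\in\mathbb C),$$
with $C_2=C_2(d)\ge1$. By Cauchy's estimate on $|\zeta|=t/n$, the $l$-th Taylor coefficient of $g$ has modulus at most $C_2P^*(z_a)e^{2t}(n/t)^l$.

Let $p$ be the Taylor polynomial of degree $<t$ of $P\circ\exp_{z_a}$ at $0$. Summing the tail along each ray gives
$$|P(\exp_{z_a}v)-p(v)|\le2C_2(e^2\delta)^tP^*(z_a)\qquad(|v|\le\delta t/n). \tag{5}$$
Fix $\delta$ so that $2^{d+3}C_2e^2\Lambda\delta\le1/(2C_*)$.

*Step 2: local norming sets.* Call $(a,t)$ *good* if every polynomial $p$ of degree $<t$ on the tangent space satisfies
$$\sup_{|v|\le\delta t/n}|p(v)|\le\Lambda^t\max_{X_i\in B_{a,t}}|p(\exp_{z_a}^{-1}X_i)|,$$
where an empty maximum is $0$. We claim that, for $C_1$ large enough,
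$$\mathbb P\big((a,t)\text{ is not good}\big)\le(2\Lambda)^{-2t^d}. \tag{6}$$
We use two classical results.

- *Remez inequality* [16]. If a measurable set $E$ occupies at least half the volume of a ball $B\subset\mathbb R^d$, then $\sup_B|p|\le(8d)^{\deg p}\sup_E|p|$.
- *The $\epsilon$-net theorem* [17], with $\epsilon=1/2$. Suppose $s\ge16$ and a family of sets cuts at most $\Phi$ subsets from any $2s$ points. Then $s$ i.i.d. points meet every member of probability at least $1/2$, except with probability at most $2\Phi2^{-s/4}$.

Push the uniform law on $\{|v|\le\delta t/n\}$ forward by $\exp_{z_a}$. The measure $\mu$ dominates $\vartheta=c\kappa(\delta t/n)^d$ times this law. We may therefore generate the sample so that a $\mathrm{Bin}(k,\vartheta)$ number $s$ of its points are i.i.d. from this law. By Chernoff's bound, $s\ge k\vartheta/2$ except with probability $e^{-k\vartheta/8}$. Note that $k\vartheta\ge cC_1t^d$.

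The positivity sets of polynomials of degree $<t$ have VC dimension at most $t^d$. Each set $\{|p|>y\}$ is a union of two of them, so Sauer's lemma gives $\Phi\le(2es/t^d)^{2t^d}$ for this family. For large $C_1$ and $s\ge k\vartheta/2$, it follows that $2\Phi2^{-s/4}\le e^{-s/8}$.

Suppose the $s$ points form a net, and let $y$ be the maximum of $|p|$ over them. The set $\{|p|>y\}$ contains none of the points, so it occupies less than half the ball. The Remez inequality then shows that $(a,t)$ is good. The total failure probability is at most $2e^{-k\vartheta/16}$, which proves (6).

*Step 3: a weighted sampling inequality.* Let $\Omega$ be the event that every $a$ has a good $t\le n$. On $\Omega$, let $t_a$ be the least such $t$. Taking $t=n$ in (6) and using a union bound gives $\mathbb P(\Omega^c)\le Ce^{-n^d}$.

On $\Omega$, combine (3), (5) and goodness. For $x\in E_a$ this gives
$$|P(x)|\le\Lambda^{t_a}\max_{X_i\in B_{a,t_a}}|P(X_i)|+2^{d+3}C_2(e^2\Lambda\delta)^{t_a}P^*(x).$$
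The last term is at most $P^*(x)/(2C_*)$. Integrate, and absorb this term using (3). We obtain
$$\|P\|_{L_1}\le\mathcal N\big((P(X_i))_i\big),\qquad \mathcal N(v):=2\sum_a\omega(E_a)\Lambda^{t_a}\max_{X_i\in B_{a,t_a}}|v_i|.$$

*Step 4: the weights.* By Step 3, the functional $(P(X_i))_i\mapsto\int P\,d\omega$ is well defined and dominated by the seminorm $\mathcal N$. The Hahn–Banach theorem gives exact weights with $|w\cdot v|\le\mathcal N(v)$ for all $v\in\mathbb R^k$. Choose those of least Euclidean norm, which is a measurable choice. Put $w=0$ off $\Omega$.

To bound $W_b$, take $v_i=\operatorname{sign}(w_i)1_{E_b}(X_i)$. If $B_{a,t}$ meets $E_b$, then $E_a\subset B(z_b,3\delta t/n)$. Such cells have total measure at most $C(t/n)^d$. Also, (6) gives $\mathbb P(\Omega,\,t_a=t)^{1/2}\le(2\Lambda)^{1-t}$. By Minkowski's inequality,
$$(\mathbb EW_b^2)^{1/2}\le C\sum_{t\ge1}(t/n)^d\Lambda^t(2\Lambda)^{1-t}\le Cn^{-d}.\qquad\square$$

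### Proof of Theorem 1

Put $C_0=\lceil3^dC_1\rceil$, and first consider one block of $k=C_0n^d$ samples. Use the weights and cells of Proposition 4 at degree $3n$.

Since $V_nh\in\Pi_{3n}$ and $\|V_nh\|\le\|h\|$, the Cauchy–Schwarz inequality and (4) give
$$\Big\|\sum_iv_iK_n(X_i,\cdot)\Big\|^2=\sup_{\|h\|\le1}\Big|\sum_iv_iV_nh(X_i)\Big|^2\le Cn^d\sum_a\Big(\sum_{X_i\in E_a}|v_i|\Big)^2. \tag{7}$$

Let $S_n$ be the orthogonal projection onto $\Pi_n$, and put $g=f-S_nf$. Apply (4) to each piece $(S_{2^{j+1}n}-S_{2^jn})f$, $j\ge0$, and sum using $r>d/2$. This gives
$$\sum_a\sup_{E_a}|g|^2\le Cn^{d-2r}\|f\|_{H^r}^2.$$
On $\Omega$, exactness implies
$$\sum_iw_if(X_i)K_n(X_i,\cdot)-f=\sum_iw_ig(X_i)K_n(X_i,\cdot)-g.$$
By (7), the mean squared error of the noise-free part is therefore at most
$$Cn^d\sum_a\mathbb EW_a^2\,\sup_{E_a}|g|^2+2\|g\|^2+\mathbb P(\Omega^c)\|f\|^2\le Cn^{-2r}\|f\|_{H^r}^2. \tag{8}$$
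The noise part is centred. Since $\|K_n(x,\cdot)\|^2\le Cn^d$, it satisfies
$$\mathbb E\Big\|\sum_iw_i\varepsilon_iK_n(X_i,\cdot)\Big\|^2\le C\sigma^2n^d\sum_a\mathbb EW_a^2\le C\sigma^2. \tag{9}$$

Machine $j$ now forms $b_j=\lfloor|D_j|/k\rfloor\ge1$ disjoint blocks. It divides their weights by $b_j$ and gives weight zero to unused points. Then (2) is a convex combination of independent block estimators, with coefficients $|D_j|/(Nb_j)\le2k/N$.

By convexity, (8) also bounds the noise-free error of this combination. By independence and (9), its noise part has second moment at most $C\sigma^2k/N$. $\square$

## 3. The upper bound in Theorem 2

Assume $\|f\|_{H^r}\le1$. We build estimators whose bias is a sum of exponentials in the sample size, and then extrapolate in the sample size.

Both this section and the next use the Fejér polynomial
$$F_\ell(z)=\ell^{-2}U_{\ell-1}(\sqrt{1-z})^2,$$
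where $U_{\ell-1}$ is the Chebyshev polynomial of the second kind. It has degree $\ell-1$, and $F_\ell(\sin^2\theta)=\sin^2(\ell\theta)/(\ell\sin\theta)^2$. Hence
$$F_\ell(0)=1,\qquad 0\le F_\ell(z)\le\min\{1,(\ell^2z)^{-1}\}\quad(0<z\le1). \tag{10}$$
By the Chebyshev recurrence, the absolute values of the coefficients of $u\mapsto F_\ell(1-u)$ sum to at most $9^\ell$.

Fix the integer $\alpha=\lfloor r/d\rfloor+1$.

**Proposition 5.** For each integer $1\le\ell\le k/(2\alpha+2)$ there is a rule $T$, using $k$ samples and not depending on $\mu$, such that
$$\|\mathbb ET-f\|^2\le C(k\ell)^{-\beta},\qquad \mathbb E\|T-f\|^2\le C\,81^{\alpha\ell}(\sigma^2+k^{-\beta}).$$

**Proof.** Radial projection of the faces of a cube divides the sphere into $2(d+1)$ smooth patches, which we treat separately. We may thus work on $[0,1]^d$, with $\|f\|_{H^r}\le C$. There $\mu$ is a subprobability measure bounded below by a constant multiple of Lebesgue measure.

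*Step 1: local interpolation.* Let $\mathcal P$ be the polynomials of degree at most $\lceil r\rceil$, and let $q=\dim\mathcal P\ge2$. For a dyadic cube $Q$ put $e_Q=\inf_{p\in\mathcal P}\|f-p\|_{L_\infty(Q)}$. If $Q$ has level $j$, then Sobolev embedding, the Bramble–Hilbert lemma [18] and scaling give $e_Q^2\le C2^{-j(2r-d)}|f|_{H^r(Q)}^2$. Summing over the cubes,
$$\sum_{Q\text{ of level }j}2^{-jd}e_Q^2\le C2^{-2jr}. \tag{11}$$

Choose disjoint small balls $O^1,\dots,O^q$ around a unisolvent set in the open unit cube. Make them so small that any choice of one point from each ball is unisolvent, with uniformly bounded Lagrange polynomials. Their scaled copies $O_Q^i$ in a level-$j$ cube satisfy $\mu(O_Q^i)\ge p_j:=c_02^{-jd}$.

Take two independent samples of size $s$. Cubes of even level use the first, and cubes of odd level use the second. Put $G_Q=1$ if the relevant sample meets every $O_Q^i$. In that case let $I_Q\in\mathcal P$ interpolate the *first* observation in each ball. Otherwise put $G_Q=0$ and $I_Q=0$.

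Let $G_j$ and $I_j$ be the functions equal to $G_Q$ and $I_Q$ on each level-$j$ cube $Q$. Put $G_{-1}=1$ and $I_{-1}=0$, and define
$$A_s=\sum_{j\ge0}G_{j-1}G_j(I_j-I_{j-1}).$$
The sum is finite, because $G_Q=1$ requires two distinct sample points in $Q$.

*Step 2: the second moment.* Summation by parts gives
$$A_s-f=\sum_{j\ge0}H_j(I_j-f)-(1-G_0)f,\qquad H_j=G_j(G_{j-1}-G_{j+1}).$$
Put $\lambda_j=s2^{-jd}$. We have $\mathbb P(G_j(x)=0)\le qe^{-sp_j}$ and $\mathbb EG_Q\le s\mu(Q)$. Therefore
$$\mathbb EH_j(x)^2\le Ce^{-c\lambda_j},\qquad\int\mathbb EH_j^2\le\int\mathbb EG_j\le\lambda_j.$$
Given the sampling points, and when $G_Q=1$, the mean of $(I_Q-f)^2$ at any point of $Q$ is at most $C(e_Q^2+\sigma^2)$. By (11) and Minkowski's inequality,
$$\begin{aligned}(\mathbb E\|A_s-f\|^2)^{1/2}&\le Ce^{-cs}+C\sum_{j\ge0}\Big(2^{-jr}e^{-c\lambda_j}+\sigma\min\{\lambda_j^{1/2},e^{-c\lambda_j}\}\Big)\\&\le C(s^{-r/d}+\sigma).\end{aligned} \tag{12}$$

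*Step 3: the mean.* Fix $Q$, and condition on which of the balls $O_Q^i$, if any, contains each observation. When $G_Q=1$, the selected observations are then independent. The $i$-th has the law of $(X,Y)$ given $X\in O_Q^i$. Hence
$$\mathbb E[G_QI_Q]=\pi_Q(s)\bar I_Q,\qquad\pi_Q(s)=\mathbb EG_Q,$$
where $\bar I_Q$ **does not depend on $s$** and $\|\bar I_Q-f\|_{L_\infty(Q)}\le Ce_Q$.

Define $\pi_j$ and $\bar I_j$ piecewise as before, with $\pi_{-1}=1$ and $\bar I_{-1}=0$. Put $\Delta_j=\bar I_j-\bar I_{j-1}$. By (11), $\|\Delta_j\|\le C2^{-jr}$ and $\sum_j\Delta_j=f$. Adjacent levels use independent samples, so
$$f-\mathbb EA_s=\sum_{j\ge0}\big(1-\pi_{j-1}(s)\pi_j(s)\big)\Delta_j. \tag{13}$$
We may exchange sum and expectation because the $j$-th term of $A_s$ has mean squared norm at most $C(1+\sigma^2)\lambda_j$.

By inclusion–exclusion,
$$\pi_Q(s)=\sum_{S\subset\{1,\dots,q\}}(-1)^{|S|}\Big(1-\sum_{i\in S}\mu(O_Q^i)\Big)^s.$$
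Thus, on each level-$j$ cube, the coefficient of $\Delta_j$ in (13) is a sum of at most $4^q$ terms $\pm\zeta^s$ with $0\le\zeta\le1-p_j$. Neither the signs nor the numbers $\zeta$ depend on $s$.

*Step 4: extrapolation.* Write
$$\Psi(u)=u^\ell F_\ell(1-u)^\alpha=\sum_{i=\ell}^{(\alpha+1)\ell}a_iu^i.$$
Then $\sum a_i=1$ and $\sum|a_i|\le9^{\alpha\ell}$. Put $b=\lfloor k/((2\alpha+2)\ell)\rfloor\ge1$, so that $\ell b\asymp k$. Define
$$T=\sum_ia_iA_{ib},$$
where $A_{ib}$ uses the first $2ib\le k$ observations. The second claim of the proposition follows from (12) and Minkowski's inequality.

Passing from $A_s$ to $T$ replaces each term $\zeta^s$ in (13) by $\Psi(\zeta^b)$. For $0\le\zeta\le1-p_j$ we have
$$0\le\Psi(\zeta^b)\le C\min\{1,(\ell^2bp_j)^{-\alpha}\}.$$
If $bp_j\le1$, this follows from (10) and $1-\zeta^b\ge bp_j/2$. If $bp_j>1$, it follows from (10), $1-\zeta^b\ge1/2$ and $\zeta^{b\ell}\le e^{-bp_j}\le C(bp_j)^{-\alpha}$.

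Since $\ell^2b\asymp k\ell$ and $\alpha d>r$,
$$\|\mathbb ET-f\|\le C\sum_{j\ge0}2^{-jr}\min\Big\{1,\Big(\frac{2^{jd}}{k\ell}\Big)^\alpha\Big\}\le C(k\ell)^{-r/d}.\qquad\square$$

### Completion of the upper bound

If $L<10\alpha$, apply Theorem 1 with
$$n=\Big\lfloor\min\big\{k/C_0,\ (N/\sigma^2)^{1/(1+\beta)}\big\}^{1/d}\Big\rfloor,$$
reading $N/0=\infty$. The risk is at most $C\big((\sigma^2/N)^{\beta/(1+\beta)}+k^{-\beta}\big)$, which suffices. If this $n$ is zero, then $k<C_0$ and the zero estimator suffices.

If $L\ge10\alpha$, let every machine use Proposition 5 with $\ell=\lfloor L/(10\alpha)\rfloor$. This is allowed because $L\le k$. The average has risk at most
$$C(k\ell)^{-\beta}+C\,81^{\alpha\ell}k^{-\beta}/m_*.$$
Since $81^{\alpha\ell}\le e^{L/2}$ and $m_*\ge e^L/2$, this is at most $C(kL)^{-\beta}$. $\square$

## 4. Lower bounds

### 4.1 Test functions and noise

Let $0<v\le1/4$, and let $\gamma>0$ be small enough in terms of $d$. Then there are $M=\lceil\gamma/v\rceil$ disjoint caps $B_1,\dots,B_M$ of measure $v$. They support smooth functions $\phi_a$ such that
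$$\|\phi_a\|_\infty^2\le v^\beta,\qquad\|\phi_a\|^2\ge cv^{1+\beta},\qquad\|f_\theta\|_{H^r}\le1,$$
where $f_\theta=\sum_a\theta_a\phi_a$ and $\theta\in\{\pm1\}^M$.

To see this, rescale a fixed smooth radial bump to the cap radius $\rho\asymp v^{1/d}$ and to height $c'\rho^r$. For an integer $J\ge r/2$, disjointness of the supports gives $\|f_\theta\|\le Cc'\rho^r$ and $\|(1-\Delta)^Jf_\theta\|\le Cc'\rho^{r-2J}$. Interpolate between these bounds and take $c'$ small.

We use the noise $\sigma\xi$, where $\xi$ is independent of $X$ and has density $\cos^2(\pi t/2)$ on $[-1,1]$. Write $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$, which is subadditive over products. The derivative of the square root of the density of $\xi$ has squared $L_2$ norm $\pi^2/4$. Hence flipping $\theta_a$ changes the law of $Y$ given $X=x\in B_a$ by at most
$$h^2:=\min\{2,\ \pi^2v^\beta/\sigma^2\} \tag{14}$$
in $H^2$. For $x\notin B_a$ that law is unchanged.

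The first term of Theorem 2 is classical. For $\sigma>0$, take $\mu=\omega$ and $v=\frac14(\sigma^2/N)^{1/(1+\beta)}$. Laws of the full sample that differ in one sign then satisfy $H^2\le Nvh^2\le1$. Assouad's lemma [19] shows that every estimator has maximal risk at least
$$cMv^{1+\beta}\ge c(\sigma^2/N)^{\beta/(1+\beta)}.$$

### 4.2 A lower bound for averages

The mean of a local rule is a polynomial in the design mass of a cap. At mass zero it cannot depend on the sign of $f$ in that cap. If the rule has moderate variance, this polynomial is close to one of low degree, so it cannot move quickly to the correct value.

**Lemma 6.** Let $0<\tau\le1/2$, $0<v\le p\le\tau/2$ and $v\le1/k$. Let $\ell\ge1$ be an integer and let $\Gamma\ge1$. Let $Z$ be a random variable with finitely many values in $[v/p,1]$, and suppose $\varpi=\mathbb P(Z=1)>0$. Assume:

- **(a)** $p\,\mathbb EZ\le5v$.
- **(b)** $|b(0)|\le\Gamma\,\mathbb E|b(Z)|$ for every real polynomial $b$ of degree at most $\ell$.
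- **(c)** Either $\ell\ge k$, or some $R\ge2$ satisfies $14\,\Gamma\sqrt{m_*/\varpi}\,R^{-\ell}e^{3kpR^2}\le1$.

Then every average of local rules has risk at least $c\,\Gamma^{-2}v^\beta$ for some $f_\theta$ and some design with density in $[1-\tau,p/v]$. Here $c=c(d,r,\tau)$.

**Proof.** *Step 1: a family of designs.* Use §4.1 with $\gamma\le\tau/20$. Let $B_0$ be the complement of the caps, and let $\omega_a$ be the uniform law on $B_a$. For $\mathbf z\in[v/p,1]^M$ with $p\sum_az_a\le\tau$, put
$$\mu_{\mathbf z}=\sum_{a=1}^Mpz_a\omega_a+\Big(1-p\sum_az_a\Big)\omega_0.$$
Its density lies in $[1-\tau,p/v]$. We may assume that the risk is finite in all these models.

Replace every $T_j$ by the single rule $T=m^{-1}\sum_jT_j$. This preserves the mean of the average, and by convexity it does not increase the variance. Put $t_a=\langle T,\phi_a\rangle/\|\phi_a\|^2$. By Bessel's inequality, the risk is at least
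$$\sum_a\|\phi_a\|^2\rho_a,\qquad\rho_a=(\mathbb Et_a-\theta_a)^2+m^{-1}\operatorname{Var}t_a. \tag{15}$$

Fix $a$. Fix all coordinates of $\theta$ and $\mathbf z$ other than the $a$-th, subject to
$$p\sum_{a'\ne a}z_{a'}\le\tau/2. \tag{16}$$
Every $z_a=z\in[v/p,1]$ is then allowed. Let $\rho(z)$ be the mean of $\rho_a$ over $\theta_a=\pm1$. We claim that
$$\mathbb E\rho(Z)\ge1/(4\Gamma^2). \tag{17}$$
In proving this we may assume $\mathbb E\rho(Z)\le1$, and so $\rho(1)\le1/\varpi$.

*Step 2: the mean as a polynomial.* Let $P_\pm$ be the laws of one machine's sample when $z=1$ and $\theta_a=\pm1$. Let $\mu_1$ be their common design. Since $\mathbb E(t_a-\theta_a)^2\le m\rho_a$,
$$\tfrac12\int t_a^2\,d(P_++P_-)\le2+2m\rho(1)\le4m/\varpi. \tag{18}$$

Put $u=\mu_1(B_0)\ge1/2$. The design with $z_a=z$ has a density $\lambda_z$ relative to $\mu_1$. It equals $z$ on $B_a$, equals $1+p(1-z)/u$ on $B_0$, and equals $1$ elsewhere. Use this formula for all complex $z$, and define
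$$g(z)=\tfrac12\int t_a\prod_{i=1}^k\lambda_z(x_i)\,d(P_+-P_-).$$
This is a real polynomial of degree at most $k$.

For $z\in[v/p,1]$, the value $g(z)$ is half the difference between the two means of $t_a$. For $z=0$ the integrand vanishes unless no point lies in $B_a$, and on that event $P_+=P_-$. Hence
$$g(0)=0,\qquad|1-g(z)|\le\sqrt{\rho(z)}\quad(v/p\le z\le1). \tag{19}$$

*Step 3: a complex bound.* Let $N_a$ be the number of sample points in $B_a$. Given the points, the two laws of the responses are at $H^2$-distance at most $h^2N_a\le h^22^{N_a}$. Factor
$$dP_+-dP_-=(\sqrt{dP_+}+\sqrt{dP_-})(\sqrt{dP_+}-\sqrt{dP_-}).$$
The Cauchy–Schwarz inequality and (18) give
$$|g(z)|^2\le\frac{4m}{\varpi}\,h^2\Big(\int(1+1_{B_a})|\lambda_z|^2\,d\mu_1\Big)^k.$$
For $|z|=R\ge2$, the integral equals
$$1+|z-1|^2(p+p^2/u)+p|z|^2\le e^{6pR^2}.$$
Since $v\le1/k$, (14) gives $h^2\le12/(1+\sigma^2k^\beta)$. Therefore
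$$\max_{|z|=R}|g(z)|\le7\sqrt{m_*/\varpi}\;e^{3kpR^2}.$$

*Step 4: truncation.* Let $g_\ell$ be the Taylor polynomial of $g$ at $0$ of degree $\ell$. If $\ell\ge k$, then $g_\ell=g$. Otherwise Cauchy's estimates give $|g-g_\ell|\le R^{-\ell}\max_{|z|=R}|g|$ on $[0,1]$. In both cases (c) yields $|g-g_\ell|\le1/(2\Gamma)$ on $[0,1]$.

Apply (b) to $1-g_\ell$ and use (19):
$$1\le\Gamma\,\mathbb E|1-g_\ell(Z)|\le\Gamma\sqrt{\mathbb E\rho(Z)}+\tfrac12.$$
This proves (17).

*Step 5: summation.* Draw $\theta$ uniformly, and let $z_1,\dots,z_M$ be independent copies of $Z$. Count the risk as zero when $p\sum_az_a>\tau$. By (a), $(M-1)p\,\mathbb EZ\le5\gamma\le\tau/4$. By Markov's inequality, (16) holds with probability at least $1/2$ for each $a$.

By (15) and (17), the mean risk is at least
$$\frac1{8\Gamma^2}\sum_a\|\phi_a\|^2\ge c\,\Gamma^{-2}v^\beta.\qquad\square$$

### 4.3 Completion of Theorem 2

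Put $\tau=\min\{1/2,1-\kappa\}$, so that the designs of Lemma 6 satisfy (1). For a large absolute constant $A$, set
$$\ell=\min\{k,\lceil A\log(e+m_*)\rceil\},\qquad p=\frac{\tau\ell}{48k},\qquad v=\frac{p}{9\ell^2}.$$
Let $Z$ take the values $\zeta_i=\sin^2(\pi i/(6\ell))$, $1\le i\le3\ell$, with probabilities proportional to $i^{-4}$. We have
$$\frac{i^2}{9\ell^2}\le\zeta_i\le\frac{\pi^2}{4}\cdot\frac{i^2}{9\ell^2}.$$
Hence $Z\ge v/p$ and $p\,\mathbb EZ\le(\pi^4/24)v\le5v$, which is (a). Also $\varpi\ge\frac12(3\ell)^{-4}$.

For (b), let $\deg b\le\ell$. The function $\theta\mapsto(bF_\ell^2)(\sin^2(\theta/2))$ is an even trigonometric polynomial of degree less than $3\ell$. Its alternating sum over the $6\ell$ points $\pi i/(3\ell)$, $-3\ell<i\le3\ell$, therefore vanishes. Isolate the term $i=0$ and use $F_\ell(\zeta_i)\le9/i^2$, which follows from (10). This gives
$$|b(0)|\le162\sum_{i=1}^{3\ell}i^{-4}|b(\zeta_i)|\le200\,\mathbb E|b(Z)|.$$
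So (b) holds with $\Gamma=200$.

For (c), suppose $\ell<k$ and take $R=2$. Then $3kpR^2\le\ell/8$, so the expression in (c) is at most $C\ell^2\sqrt{m_*}\,e^{-\ell/2}$, with $C$ absolute. This is at most $1$ when $A$ is large.

Lemma 6 gives $\mathcal R\ge cv^\beta\ge c(kL)^{-\beta}$. Together with §4.1 and Section 3, this proves Theorem 2. $\square$

### 4.4 Proof of Theorem 3

For a large constant $A=A(\tau)$, set
$$\ell=\big\lceil A\sqrt{\log(e+m_*)}\,\big\rceil,\qquad R=e^\ell,\qquad p=\frac{\tau e^{-2\ell}}{k},\qquad v=\frac{p}{1+\tau}.$$
Let $Z$ be uniform on $\ell+1$ equally spaced points of $[1/(1+\tau),1]$, including the endpoints. Condition (a) is immediate.

The spacing is at least $\tau/(2\ell)$. So the $i$-th Lagrange polynomial for these nodes, $0\le i\le\ell$, has modulus at $0$ at most
$$\frac{(2\ell/\tau)^\ell}{i!\,(\ell-i)!}\le(4e/\tau)^\ell.$$
Hence (b) holds with $\Gamma=(8e/\tau)^\ell$. The expression in (c) equals
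$$14(8e/\tau)^\ell\sqrt{(\ell+1)m_*}\;e^{3\tau-\ell^2},$$
which is at most $1$ for large $A$. Since $p/v=1+\tau$, Lemma 6 gives $\mathcal R_\tau\ge ck^{-\beta}e^{-C\ell}$. This is the stated bound.

Finally, fix $\sigma>0$ and put
$$u=m/k^\beta=\big(N^{d/(2r+d)}/k\big)^{1+\beta}.$$
Then $m_*\le u/\sigma^2$ and $N^{-2r/(2r+d)}=k^{-\beta}u^{-\beta/(1+\beta)}$. Therefore
$$N^{2r/(2r+d)}\,\mathcal R_\tau\ge c\,u^{\beta/(1+\beta)}\exp\big(-C\sqrt{\log(e+u/\sigma^2)}\big),$$
which tends to infinity with $u$. The same holds for $\mathcal R$, because $\mathcal R\ge\mathcal R_\tau$ when $\tau\le1-\kappa$.

Conversely, if $u$ stays bounded, then $k^{-\beta}\lesssim N^{-2r/(2r+d)}$. The upper bound of Theorem 2 then gives the minimax rate for both classes of designs. $\square$
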